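\documentclass[oneside]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\medskip\noindent\emph{Proof: }}
\newcommand{\cqfd}{\hfill $\Box$\medskip}
\newcommand{\mystrut}{\rule[-1.0ex]{0pt}{3.7ex}}
\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}
\newcommand{\pabs}[1]{|#1|^{+}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TL}{T^{\mathtt L}}
\newcommand{\TR}{T^{\mathtt R}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bC}{\boldsymbol{C}}

\begin{document}

\title[$M(k,2k\pm1)$ characters via anchored paths]
{A short proof of the quartet of fermionic expressions
for $M(k,2k\pm1)$ Virasoro characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondeau-Fournier, Mathieu and Welsh obtained four fermionic expressions
for the characters of the minimal models $M(k,2k\pm1)$.
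We give a short, self-contained proof of their theorem.
Each lattice path is extended at both ends until it reaches a wall of the
strip containing it, and is then repeatedly contracted by shrinking each
of its zigzags to a point.
The four expressions come from one calculation, and correspond to the four
choices of walls.
The bosonic expression follows from the evident symmetries of two
three-term recurrences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fermionic expressions for Virasoro characters}

The normalised characters of the minimal model $M(t,t')$ have the
\emph{bosonic} form \cite{RC}
\begin{equation}\label{Eq:Rocha}
\chi^{t,t'}_{r,s}=\frac1{(q)_\infty}\sum_{\lambda\in\ZZ}
\bigl(q^{\lambda^2tt'+\lambda(t'r-ts)}-q^{(\lambda t+r)(\lambda t'+s)}\bigr),
\end{equation}
where $(z)_n=\prod_{i=0}^{n-1}(1-zq^i)$.
They also have \emph{fermionic} forms, which are sums without signs.
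Four such forms for the unitary models were conjectured in
\cite{KKMM,Melzer}; for proofs, see \cite{Warnaar96,FW} and the
references there.
Blondeau-Fournier, Mathieu and Welsh \cite{BMW} found and proved
four analogous forms for $M(k,2k\pm1)$.
The purpose of this article is to give a simpler proof of their result.

\subsection{The non-unitary Melzer-type identities}

We take \eqref{Eq:Rocha} as the definition of $\chi^{t,t'}_{r,s}$ for all
$t\in\frac12\ZZ$.
If $t=k-\frac12$ then $\chi^{t,2t+1}_{r,2a}=\chi^{k,2k-1}_{a,2r}$, so the
series $\chi^{t,2t+1}_{r,2a}$ cover both families of models.

Write $\pabs{i}=\max\{i,0\}$, and let $1/(q)_m=0$ for $m<0$.
For $n\ge0$, the $q$-binomial $\qbinom{n+m}{n}$ is
$(q)_{n+m}/((q)_n(q)_m)$ if $m\ge0$, and is $0$ otherwise.
The modified $q$-binomial $\qbinom{n+m}{n}'$ is the same, except that it
equals $1$ when $(n,m)=(0,-1)$.
With $p=2t-1$, define
\begin{equation}\label{Eq:QR}
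Q^{(c)}_i=\pabs{c-1-i}\bmod2,\qquad
R^{(c)}_i=\bigl(\pabs{i+c-p}+c+1\bigr)\bmod2,
\end{equation}
and let $\bC$ be the Cartan matrix of $A_{p-2}$.

\begin{theorem}[{\cite[Theorem 1]{BMW}}]\label{Thrm:Main}
Let $t\in\frac12\ZZ$ and $a,r\in\ZZ$, with $1\le a\le t$ and $1\le r<t$,
and let $p=2t-1$.
For each row of Table~\ref{Tab:Main} that admits $r$ and $a$,
\begin{equation}\label{Eq:Main}
q^{\frac12(a-r)(a-r-\frac12)}\chi^{t,2t+1}_{r,2a}
=\sum_{n_2,\ldots,n_{p-1}\ge0}
\frac{q^{\frac18\bm\bC\bm^T-\frac14m_\ell
        +\frac12\sum_{i=2}^{p-1}n_i\TR_i}}{(q)_{\hat m_1}}
\prod_{i=2}^{p-2}\qbinom{n_i+\hat m_i}{n_i}^{*},
\end{equation}
where $\bm=(m_1,\ldots,m_{p-2})$ and
\begin{equation}\label{Eq:mDef}
m_i=2\sum_{i<k<p}(k-i)n_k-\Delta_i,\qquad
\hat m_i=\tfrac12(m_i-\TL_i-\TR_i).
\end{equation}
The $q$-binomials are the ordinary ones in case \textup{(a)}, and the
modified ones in the other cases.
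\end{theorem}

\begin{table}[ht]
\caption{The four sets of parameters in \eqref{Eq:Main}.}
\label{Tab:Main}
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
\mystrut&$r$&$a$&$\ell$&$\Delta_i$&$\TL$&$\TR$\\ \hline\hline
\mystrut(a)&$\ne1$&$\ne1$&$2a-2$&$\pabs{\ell-i}+\pabs{2r-1-i}$
 &$Q^{(2a-1)}$&$Q^{(2r)}$\\ \hline
\mystrut(b)&$\ne1$&$\ne t$&$2t-2a$&$\pabs{\ell-i}+\pabs{2r-1-i}+p-1-i$
 &$R^{(2a-1)}$&$Q^{(2r)}$\\ \hline
\mystrut(c)&$\ne t-\frac12$&$\ne t$&$2t-2a$&$\pabs{\ell-i}+\pabs{2t-2r-i}$
 &$R^{(2a-1)}$&$R^{(2r-1)}$\\ \hline
\mystrut(d)&$\ne t-\frac12$&$\ne1$&$2a-2$&$\pabs{\ell-i}+\pabs{2t-2r-i}+p-1-i$
 &$Q^{(2a-1)}$&$R^{(2r-1)}$\\ \hline
\end{tabular}
\end{table}

No row applies when $t=\frac32$, so we may assume that $p\ge3$.

\subsection{Remarks on the structure of the proof}

As in \cite{BMW}, the theorem is proved by counting one set of paths in
two ways. Both counts become simpler, for the following reasons.

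(1).
We attach a straight \emph{handle} to each end of a path, joining it to
the floor or the ceiling of the strip.
In \cite{BMW}, each end instead carries a direction, which must be
reversed at a particular stage of the recursion. This calls for switching
lemmas and for four systems of equations.
A handle just loses one step at each stage until it is gone.
The terms $\pabs{\cdots}$ in $\Delta_i$ are the lengths of the handles.

(2).
A path is decomposed by cutting it at its straight vertices.
The pieces have independent lengths, so each $q$-binomial can be read off
directly, without particles, moves or blocking rules.
The modified $q$-binomial, which takes a case analysis in \cite{BMW},
counts the ways to write $n$ as a sum of no terms.

(3).
The contiguous relations for $q$-trinomials used in \cite{BMW} are not
needed. Each wall is handled by a three-term recurrence whose coefficients
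are visibly invariant under the corresponding reflection.

\subsection{Relation to previous works}

The paths are, after rescaling, the half-lattice paths of Jacob and
Mathieu \cite{JM}, in the form used in \cite{BMW12,BMW}.
The case $a=r=1$ of (\ref{Eq:Main}c) goes back to
\cite{BMP,Warnaar99}.
We know of no proof of the full theorem other than that of \cite{BMW}.

Away from the ends of the path, our contraction undoes the
$\mathcal C$-transform of \cite{BMW}, which descends from
\cite{Bressoud,FW}.
For paths that begin and end on the floor, it amounts to deleting every
peak, an operation familiar from the box-ball system (see \cite{KNTW}).
Straight extensions of a path appear in \cite{JM}, where they serve to
define the charges of peaks, and in \cite{BMW12}, where they normalise the
weight. What is added here is the use of extensions to either wall,
carried through the whole recursion.

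Solving last-step recurrences by an alternating sum of reflected terms is
the method of \cite{ABF}, and is also used in \cite{BMW}.
The coefficients in \eqref{Eq:Tri} below are the $q$-trinomials of
Andrews and Baxter \cite{AB}.
Three-term recurrences for them are known (see \cite{BMO}), and the
product \eqref{Eq:Product} is a variant of the generating function of the
continuous big $q$-Hermite polynomials.
The only results that we use without proof are the classical
identities listed in the Appendix.

\subsection{Organization of the article}

The contraction is described in Section~\ref{Sec:Transform} and iterated
in Section~\ref{Sec:Fermionic}.
Section~\ref{Sec:Bosonic} contains the bosonic count.
The two counts are compared in Section~\ref{Sec:Four}.

\section{A combinatorial transform for anchored paths}
\label{Sec:Transform}

\subsection{Anchored paths}

A \emph{path} of length $N\ge0$ is a sequence of integers
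$h=(h_0,\ldots,h_N)$ with $|h_j-h_{j-1}|=1$.
A vertex $j$ with $0<j<N$ is a \emph{peak} if both its neighbours are
lower, a \emph{valley} if both are higher, and \emph{straight} otherwise.
The end vertices are none of these.
A path is \emph{admissible} if all its valleys have odd height.

The strip $[1,p]$ has two \emph{walls}: the \emph{floor} at height $1$ and
the \emph{ceiling} at height $p$.
A path in the strip is \emph{anchored} if it starts and ends on a wall.
Its \emph{type} records which wall each end lies on.
In Sections~\ref{Sec:Transform} and \ref{Sec:Fermionic}, all anchored
paths have one fixed type.
We put $\kappa=0$ if its two walls are the same, and $\kappa=1$ otherwise.

\subsection{Contraction}

Let $p\ge3$, and let $h$ be anchored in $[1,p]$, with length $N$ and with
$N'$ straight vertices.
Cutting $h$ at these vertices gives \emph{blocks} numbered $0,\ldots,N'$.
Block $j$ zigzags between two heights $g_j$ and $g_j+1$; let $b_j$ be its
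length.
(If $N=0$, there is one block, and we take $g_0=1$ on the floor and
$g_0=p-1$ on the ceiling.)
Then $g=(g_0,\ldots,g_{N'})$ is an anchored path in $[1,p-1]$ of the same
type, which we call the \emph{contraction} of $h$.

Let $\sigma_j$ be $1$ if $j$ is a straight vertex of $g$, and $0$
otherwise. Define $\nu=(\nu_0,\ldots,\nu_{N'})$ by
\begin{equation}\label{Eq:Blocks}
b_j=2\nu_j+2-\sigma_j-\delta_{j,0}-\delta_{j,N'}.
\end{equation}
For example, with $p=4$, the path $12343432121$ has blocks
$12$, $23$, $34343$, $32$, $2121$, so that $g=(1,2,3,2,1)$ and
$\nu=(0,0,1,0,1)$.
Summing \eqref{Eq:Blocks} over $j$ gives
\begin{equation}\label{Eq:Length}
N=2N'-N''+2n,
\end{equation}
where $N''$ is the number of straight vertices of $g$, and
$n=\sum_j\nu_j$.

\begin{lemma}\label{Lem:Contract}
The map $h\mapsto(g,\nu)$ is a bijection from the anchored paths in
$[1,p]$ to the pairs consisting of an anchored path $g$ in $[1,p-1]$ and a
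non-negative integer $\nu_j$ for each vertex $j$ of $g$.
The path $h$ is admissible if and only if $g$ is admissible and $\nu_j=0$
whenever $g_j$ is even.
\end{lemma}

\Proof
The path $g$ determines where each block starts and ends: blocks $j-1$ and
$j$ meet at height $\max\{g_{j-1},g_j\}$, and the two outer ends lie on
the prescribed walls.
Suppose that $N'>0$.
Block $j$ returns to its starting height exactly when $j$ is a peak or a
valley of $g$.
So $b_j$ is positive and even in that case, and odd otherwise.
Conversely, zigzags of any such lengths join up at straight vertices.
If $N'=0$, both ends lie on the same wall, and $b_0$ is any non-negative
even integer.
In all cases, the possible lengths are those given by \eqref{Eq:Blocks}
with $\nu_j\ge0$.

Each valley of $h$ is interior to some block $j$, and then has height
$g_j$.
If $N'>0$, block $j$ has no valley exactly when it is a single step, or an
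up step followed by a down step.
This means that $\nu_j=0$ and $j$ is not a valley of $g$.
If $N'=0$ and $g_0$ is even, the only block starts on the ceiling, and has
no valley exactly when $\nu_0=0$.
The second claim follows.
\cqfd

\subsection{Handles}

For $0\le A,B<p$, let $\W_p(A,B)$ be the set of admissible anchored paths
in $[1,p]$, of any length $N\ge A+B$, whose first $A$ steps have a common
direction and whose last $B$ steps have a common direction.
These two runs are the \emph{handles}.
The vertices $A,\ldots,N-B$ form the \emph{body}, whose length is
$m(h)=N-A-B$.
The \emph{weight} $w(h)$ is the sum of $j-A$ over the straight vertices
$j$ of $h$ that lie in the body.

Put $A'=\pabs{A-1}$ and $B'=\pabs{B-1}$.

\begin{lemma}\label{Lem:Handles}
Let $p\ge3$, and let $h$ be an admissible anchored path in $[1,p]$ of
length $N\ge A+B$, with $h\mapsto(g,\nu)$.
Then $h\in\W_p(A,B)$ if and only if $g\in\W_{p-1}(A',B')$ and $\nu$
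vanishes outside the body of $g$.

In that case, let $m=m(g)$, renumber the body of $g$ as $0,\ldots,m$, and
let $m'$ be the number of straight vertices in it.
Then the body of $h$ contains $m$ straight vertices, and
\begin{equation}\label{Eq:Weight}
w(h)=w(g)+m(m-m')-\delta_{A,1}m+2\sum_{j=0}^m(m-j)\nu_j.
\end{equation}
\end{lemma}

\Proof
The path $h$ lies in $\W_p(A,B)$ exactly when the $A'$ vertices after its
start and the $B'$ vertices before its end are straight.
These two sets of vertices are disjoint.
So the condition is that $N'\ge A'+B'$, and that the first $A'$ and last
$B'$ blocks have length $1$.
By \eqref{Eq:Blocks}, such a block has length $1$ exactly when $\nu_j=0$
and $j$ is a straight vertex or an end of $g$.
This proves the first claim.

After renumbering, the straight vertices in the body of $h$ are the right
ends of blocks $0,\ldots,m-1$.
That of block $j$ is at position $A'+b_0+\cdots+b_j$ in $h$. Hence
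\[
w(h)=\sum_{j=0}^m(m-j)b_j-(A-A')m.
\]
Now substitute \eqref{Eq:Blocks}.
We have $\sum_j2(m-j)=m^2+m$ and $\sum_j(m-j)\sigma_j=mm'-w(g)$.
The first Kronecker delta contributes $-\delta_{A',0}m$, and the second
contributes nothing.
Since $1-\delta_{A',0}-(A-A')=-\delta_{A,1}$, we obtain \eqref{Eq:Weight}.
\cqfd

\section{Finitized fermionic expressions}
\label{Sec:Fermionic}

\subsection{Transforming the generating function}

\begin{corollary}\label{Cor:Step}
Let $p\ge3$ and $g\in\W_{p-1}(A',B')$, with $m$ and $m'$ as above.
Let $\TL$ \textup(resp.\ $\TR$\textup) be $1$ if the body of $g$ starts
\textup(resp.\ ends\textup) at even height, and $0$ otherwise.
Put $\hat m=\frac12(m-\TL-\TR)$.
Fix $n\ge0$ such that \eqref{Eq:Length} gives $N\ge A+B$.
Then the paths $h\in\W_p(A,B)$ with contraction $g$ and $\sum_j\nu_j=n$
satisfy
\begin{equation}\label{Eq:Step}
\sum_hq^{\frac14w(h)}
=q^{\frac14(w(g)+m(m-m')-\delta_{A,1}m)+\frac12n\TR}
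\qbinom{n+\hat m}{n}'.
\end{equation}
\end{corollary}

\Proof
By Lemmas~\ref{Lem:Contract} and \ref{Lem:Handles}, these paths correspond
to the ways of distributing $n$ among the vertices $j$ of odd height in
the body of $g$.
At those vertices, $m-j$ takes the $\hat m+1$ values
$\TR,\TR+2,\ldots,\TR+2\hat m$.
Now use \eqref{Eq:Weight} and \eqref{Eq:Box}.
If $\hat m=-1$, there are no such vertices, and the number of
distributions is $\delta_{n,0}$, as required.
\cqfd

\subsection{Iterating the transform}

Fix $p\ge3$ and $1\le A,B<p$. For $0\le i<p$, put
\begin{equation}\label{Eq:Delta}
A_i=\pabs{A-i},\qquad B_i=\pabs{B-i},\qquad
\Delta_i=A_i+B_i+\kappa(p-1-i).
\end{equation}
In the strip $[1,p-i]$, a handle of length $A_i$ reaches height $1+A_i$
from the floor, or height $p-i-A_i$ from the ceiling.
Let $\TL_i$ be $1$ if the height reached from the starting wall is even,
and $0$ otherwise.
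Define $\TR_i$ in the same way from $B_i$ and the final wall.
Define $m_i$ and $\hat m_i$ by \eqref{Eq:mDef}.
Then $m_{p-1}=\TR_{p-1}=0$.
Also $\Delta_i\equiv\TL_i+\TR_i\pmod2$, so each $\hat m_i$ is an integer.

\begin{theorem}\label{Thrm:Fermionic}
For $L\ge0$,
\begin{equation}\label{Eq:Fermionic}
\sum_{\substack{h\in\W_p(A,B)\\ m(h)=L}}q^{\frac14w(h)}
=\sum_{\substack{n_1,\ldots,n_{p-1}\ge0\\ m_0=L}}
q^{\frac18\bm\bC\bm^T-\frac14m_A+\frac12\sum_{i=1}^{p-1}n_i\TR_i}
\prod_{i=1}^{p-2}\qbinom{n_i+\hat m_i}{n_i}'.
\end{equation}
In every non-zero term on the right, all the $m_i$ are non-negative.
\end{theorem}

\Proof
Contract $h=h^{(0)}$ repeatedly, obtaining
$h^{(i)}\in\W_{p-i}(A_i,B_i)$ for $0\le i\le p-2$.
Let $N_i$ be the length of $h^{(i)}$, and let $n_i$ be the value of
$\sum_j\nu_j$ at the $i$th contraction.
The last path $h^{(p-2)}$ is a zigzag in $[1,2]$.
It has no straight vertices, has weight $0$, and is determined by its
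length, which we write as $2n_{p-1}-\kappa$.
With $N_{p-1}=0$, equation \eqref{Eq:Length} reads
$N_{i-1}-2N_i+N_{i+1}=2n_i$ for $1\le i\le p-2$. Its solution is
\[
N_i=2\sum_{i<k<p}(k-i)n_k-\kappa(p-1-i).
\]
So the body of $h^{(i)}$ has length $N_i-A_i-B_i=m_i$, and it contains
$m_{i+1}$ straight vertices.

Conversely, fix $n_1,\ldots,n_{p-1}\ge0$ such that all $m_i\ge0$.
There is then exactly one choice of $h^{(p-2)}$, and
Corollary~\ref{Cor:Step} applies for $i=p-2,\ldots,1$ in turn, its
hypothesis being $m_{i-1}\ge0$.
The product of the resulting factors is the summand of
\eqref{Eq:Fermionic}, because
$\sum_{i=1}^{p-2}m_i(m_i-m_{i+1})=\frac12\bm\bC\bm^T$, and $A_{i-1}=1$
exactly when $i=A$.

It remains to prove the last claim.
Since $\Delta_i$ is convex in $i$, we have
$m_{i-1}-2m_i+m_{i+1}\le2n_i$ for $1\le i\le p-2$.
Suppose that a non-zero term has $m_i<\min\{0,m_{i+1}\}$ for some such $i$.
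Then $\hat m_i<0$, which forces $n_i=0$, and so
$m_{i-1}\le2m_i-m_{i+1}<m_i$.
Thus the same inequality holds at $i-1$.
If any $m_i$ were negative, we could start from the largest such $i$ and
descend to $m_0<0$, contradicting $m_0=L$.
\cqfd

\section{Proving the bosonic expression}
\label{Sec:Bosonic}

\subsection{Recurrences}

Let $t$, $a$, $r$ and $p$ be as in Theorem~\ref{Thrm:Main}, and put
$t'=2t+1=p+2$ and $v=q^{1/4}$.
For $1\le y\le p$, consider the admissible paths $(h_0,\ldots,h_{L+1})$
with $h_0=2a-1$ and $h_L=y$, such that $h_0,\ldots,h_L$ lie in $[1,p]$.
Weight each by the product of $v^j$ over its straight vertices $j$.
Let $u_L(y)$ be the total weight of those whose last step is up, and
$d_L(y)$ that of those whose last step is down.
All limits below are taken coefficientwise.

\begin{theorem}\label{Thrm:Bosonic}
We have
\[
\lim_{M\to\infty}u_{2M}(2r-1)=\lim_{M\to\infty}d_{2M+1}(2r)
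=q^{\frac12(a-r)(a-r-\frac12)}\chi^{t,2t+1}_{r,2a}.
\]
\end{theorem}

A valley is allowed at position $L$ exactly when $L$ is even.
Let $\epsilon_L$ be $1$ for even $L$ and $0$ for odd $L$.
For $L\ge1$ and $1\le y\le p$, removing the last step gives
\begin{equation}\label{Eq:Rec}
\begin{aligned}
u_L(y)&=v^Lu_{L-1}(y-1)+\epsilon_Ld_{L-1}(y+1),\\
d_L(y)&=u_{L-1}(y-1)+v^Ld_{L-1}(y+1).
\end{aligned}
\end{equation}
These relations determine $u$ and $d$, given the conditions
\begin{equation}\label{Eq:Boundary}
u_L(0)=d_L(p+1)=0,\qquad
u_0(y)=d_0(y)=\delta_{y,2a-1}\quad(1\le y\le p).
\end{equation}

\subsection{Paths without walls}

Define Laurent polynomials in $x$ by $U_0=D_0=1$ and
\begin{equation}\label{Eq:Free}
U_L=v^LxU_{L-1}+\epsilon_Lx^{-1}D_{L-1},\qquad
D_L=xU_{L-1}+v^Lx^{-1}D_{L-1}.
\end{equation}
We write $[x^s]F$ for the coefficient of $x^s$ in $F$.

\begin{lemma}\label{Lem:Free}
Each $D_L$ is invariant under $x\mapsto v/x$, and each $U_{2M}$ is
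invariant under $x\mapsto1/(vx)$.
Moreover, $U_{2M}$ contains only even powers of $x$, and
\begin{equation}\label{Eq:Tri}
[x^{2e}]U_{2M}=v^{2e^2+e}
\sum_{\substack{i,j\ge0\\ i-j=e}}
\frac{q^{ij}(q)_M}{(q)_i(q)_j(q)_{M-i-j}}.
\end{equation}
\end{lemma}

\Proof
Eliminating $U$ from \eqref{Eq:Free} gives
\[
D_{L+1}=v^L(x+v/x)D_L+(\epsilon_L-v^{2L})D_{L-1}.
\]
For even $L$, \eqref{Eq:Free} also gives
$U_{L+2}=(1+v^{2L+3}x^2)U_L+v^{L+1}x^{-2}D_L$ and
$D_L=v^LU_L+(1-v^{2L})v^{L-1}x^2U_{L-2}$. Hence
\begin{equation}\label{Eq:Three}
U_{2M+2}=\bigl(1+q^M(v^3x^2+vx^{-2})\bigr)U_{2M}+q^M(1-q^M)U_{2M-2}.
\end{equation}
In each recurrence, the last term is absent at index $0$.
Their coefficients have the stated invariances, and those of
\eqref{Eq:Three} are even in $x$. This proves all but \eqref{Eq:Tri}.

Let $G(z)=\sum_{M\ge0}U_{2M}z^M/(q)_M$.
Multiplying \eqref{Eq:Three} by $z^{M+1}/(q)_M$ and summing over $M$
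gives $(1-z)G(z)=(1+v^3x^2z)(1+vx^{-2}z)G(qz)$. Therefore
\begin{equation}\label{Eq:Product}
G(z)=\frac{(-v^3x^2z)_\infty(-vx^{-2}z)_\infty}{(z)_\infty},
\end{equation}
and expanding the three factors by \eqref{Eq:Euler} gives \eqref{Eq:Tri}.
\cqfd

\subsection{Reflecting in the walls}

We now prove Theorem~\ref{Thrm:Bosonic}.
Put $\gamma(s)=s(t'-s)/(2t')$.
Define the formal series $\Theta(x)=\sum_{s\in\ZZ}\theta(s)x^s$ by
\[
\theta(s)=
\begin{cases}
\pm v^{\gamma(s)-\gamma(2a)}&\text{if $s\equiv\pm2a\pmod{2t'}$,}\\
0&\text{otherwise.}
\end{cases}
\]
The two residue classes are distinct, because $0<2a<t'$.
Since $\gamma(-s)=\gamma(s)-s$ and $\gamma(t'-s)=\gamma(t'+s)+s$, we have
$\theta(-s)=-v^{-s}\theta(s)$ and $\theta(t'-s)=-v^s\theta(t'+s)$.
In other words, $\Theta$ changes sign under $x\mapsto1/(vx)$, and
$x^{-t'}\Theta$ changes sign under $x\mapsto v/x$.
By Lemma~\ref{Lem:Free}, the same holds for $\Theta U_{2M}$ and
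$x^{-t'}\Theta D_L$ respectively.
These substitutions fix the constant term, so
\begin{equation}\label{Eq:Vanish}
[x^0]\Theta U_{2M}=0,\qquad[x^{t'}]\Theta D_L=0.
\end{equation}

We claim that, for $1\le y\le p$,
\begin{equation}\label{Eq:Solution}
u_L(y)=[x^{y+1}]\Theta U_L,\qquad d_L(y)=[x^{y+1}]\Theta D_L.
\end{equation}
The right sides satisfy \eqref{Eq:Rec}, by \eqref{Eq:Free}.
They satisfy the initial condition in \eqref{Eq:Boundary}, because
$\theta(s)=\delta_{s,2a}$ for $0<s<t'$.
The condition at $y=p+1$ is the second equation of \eqref{Eq:Vanish}.
Finally, $[x^1]\Theta U_L$ vanishes by parity if $L$ is even, and equals
$v^L[x^0]\Theta U_{L-1}=0$ if $L$ is odd.
This proves the claim.

By \eqref{Eq:Tri} and \eqref{Eq:Solution}, $u_{2M}(2r-1)$ is the sum over
$c\in\ZZ$ of $\theta(2c)v^{2(r-c)^2+r-c}$ times a power series in $q$.
By \eqref{Eq:Durfee}, each of these power series tends to $1/(q)_\infty$.
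For $c=\pm a-\lambda t'$,
\[
\theta(2c)v^{2(r-c)^2+r-c}
=\pm q^{\frac12(a-r)(a-r-\frac12)}\,q^{t(c^2-a^2)/t'-r(c-a)}.
\]
The last exponent is $\lambda^2tt'+\lambda(t'r-2ta)$ for the upper sign,
and $(\lambda t+r)(\lambda t'+2a)$ for the lower sign.
Both tend to infinity with $|\lambda|$, so the limit may be taken term by
term. Comparison with \eqref{Eq:Rocha} gives the stated limit of
$u_{2M}(2r-1)$.
By \eqref{Eq:Rec}, $d_{2M+1}(2r)$ differs from $u_{2M+2}(2r-1)$ by a
multiple of $v^{2M+2}$, and so has the same limit.
\cqfd

\section{The four expressions}
\label{Sec:Four}

To prove Theorem~\ref{Thrm:Main}, choose the type and the handles as in
Table~\ref{Tab:Walls}.
The restrictions on $a$ in Table~\ref{Tab:Main}, together with
$1\le r<t$, ensure that $1\le A,B<p$.

\begin{table}[ht]
\caption{Walls and handles for the four cases.}
\label{Tab:Walls}
\centering\small
\begin{tabular}{|c||c|c||c|c||c|}\hline
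\mystrut&start&$A$&end&$B$&left side of \eqref{Eq:Fermionic}\\ \hline\hline
\mystrut(a)&floor&$2a-2$&floor&$2r-1$&$d_L(2r)$\\ \hline
\mystrut(b)&ceiling&$2t-2a$&floor&$2r-1$&$d_L(2r)$\\ \hline
\mystrut(c)&ceiling&$2t-2a$&ceiling&$2t-2r$&$u_L(2r-1)$\\ \hline
\mystrut(d)&floor&$2a-2$&ceiling&$2t-2r$&$u_L(2r-1)$\\ \hline
\end{tabular}
\end{table}

In each case the body starts at the odd height $2a-1$, so the left handle
affects neither admissibility nor weight.
The body ends at height $2r$ and is followed by a down step, or it ends at
height $2r-1$ and is followed by an up step.
This gives the last column.

The parameters are those of Table~\ref{Tab:Main}.
Indeed, $A=\ell$, and \eqref{Eq:Delta} is the listed $\Delta_i$.
A handle that joins the floor to height $c$ reaches height
$1+\pabs{c-1-i}$ at stage $i$, which is even exactly when $Q^{(c)}_i=1$.
One that joins the ceiling to height $c$ reaches height
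$c-\pabs{i+c-p}$, which is even exactly when $R^{(c)}_i=1$.

In case (a), $A$ and $B$ have opposite parities, so $\TL_i$ and $\TR_i$
are never both $1$.
Then $m_i\ge0$ implies $\hat m_i\ge0$.
By the last claim of Theorem~\ref{Thrm:Fermionic}, the ordinary
$q$-binomials may therefore be used in this case.

Now let $L\to\infty$ in \eqref{Eq:Fermionic}, with
$L\equiv\Delta_0\pmod2$; that is, $L$ is odd in cases (a) and (b), and
even in cases (c) and (d).
Fix $n_2,\ldots,n_{p-1}$.
This fixes $m_1,\ldots,m_{p-1}$, and $n_1$ increases to infinity with $L$.
Since $\TR_1=0$ in all four cases, only the factor
$\qbinom{n_1+\hat m_1}{n_1}'$ depends on $L$.
If $m_1<0$, the term vanishes for all $L$, and so does $1/(q)_{\hat m_1}$.
If $m_1\ge0$, then $\hat m_1\ge0$, and the factor increases
coefficientwise to $1/(q)_{\hat m_1}$.
All coefficients are non-negative, so by monotone convergence the right
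side of \eqref{Eq:Fermionic} tends to that of \eqref{Eq:Main}.
By Theorem~\ref{Thrm:Bosonic}, the left side tends to that of
\eqref{Eq:Main}.
\cqfd

\section{Discussion}

The restrictions on $r$ in Table~\ref{Tab:Main} were not used.
The argument also gives polynomial identities: for each $L$, the sum
\eqref{Eq:Fermionic} equals the coefficient in \eqref{Eq:Solution}
indicated by Table~\ref{Tab:Walls}.
Theorem~\ref{Thrm:Fermionic} itself allows arbitrary handles, and so
recovers the finitized fermionic expressions of \cite[Section 5]{BMW} for
both parities of the endpoints.

If admissibility is dropped, every vertex of the body may carry a non-zero
$\nu_j$.
With the weight $q^{w/2}$, the $q$-binomial in Corollary~\ref{Cor:Step}
then becomes $\qbinom{n+m}{n}$, and the same iteration gives the fermionic
sides of Melzer's four polynomial identities \cite{Melzer}.

\appendix

\section{Classical $q$-series identities}

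The following standard facts may be found in \cite{Andrews,GR}.
For $m,n\ge0$, the generating function of partitions into at most $n$
parts, each at most $m$, is
\begin{equation}\label{Eq:Box}
\sum_{\substack{\nu_0,\ldots,\nu_m\ge0\\ \nu_0+\cdots+\nu_m=n}}
q^{\nu_1+2\nu_2+\cdots+m\nu_m}=\qbinom{n+m}{n}.
\end{equation}
It increases coefficientwise to $1/(q)_m$ as $n\to\infty$.
Euler's expansions are
\begin{equation}\label{Eq:Euler}
(-z)_\infty=\sum_{i\ge0}\frac{q^{i(i-1)/2}z^i}{(q)_i},\qquad
\frac1{(z)_\infty}=\sum_{i\ge0}\frac{z^i}{(q)_i}.
\end{equation}
For $e\in\ZZ$, the Durfee rectangle identity is
\begin{equation}\label{Eq:Durfee}
\sum_{\substack{i,j\ge0\\ i-j=e}}\frac{q^{ij}}{(q)_i(q)_j}
=\frac1{(q)_\infty}.
\end{equation}

\end{document}
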